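# ON THE BRAVERMAN–KAZHDAN TRANSFORM AND THE DOUBLING METHOD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard $L$-functions of symplectic and orthogonal groups come with two Fourier transforms, one from the doubling method and one due to Braverman and Kazhdan. Shahidi proved that they have the same normalizing factor and that each preserves its basic function. We prove these results directly from the definitions. On the dual side, the highest weight vectors are found as translation invariant polynomials in two variables. On the $p$-adic side, a single integral is evaluated one row at a time. The proof needs no Gindikin–Karpelevich formula, no decomposition into irreducible $\mathfrak{sl}_2$-modules, and no theorem of Braverman and Kazhdan.

## Introduction

The doubling method of Piatetski-Shapiro and Rallis [GPSR, PSR], whose local theory was completed by Lapid and Rallis [LR], carries the construction of Godement and Jacquet [GJ] over to classical groups. Its Fourier transform is an intertwining operator multiplied by an explicit factor $\eta(s)$. Braverman and Kazhdan [BK] later defined a Fourier transform whose normalization comes from a principal nilpotent element in the dual Levi subgroup.

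The main result of Shahidi [Sh] compares the two theories for $Sp(n)$ and $O(n)$, and has three parts. The normalizing factors agree [Sh, Corollary 6.38]. The doubling transform preserves its basic function [Sh, Proposition 6.13]. The Braverman–Kazhdan transform preserves a function $\xi^0_P$ whose Mellin transform is that basic function [Sh, Lemma 6.43 and Proposition 6.45]. We give an elementary proof of all three (Theorem 2.10, Proposition 3.2 and Theorem 3.6), with no condition on the parity of $n$.

The proof in [Sh] rests on three inputs. The spherical eigenvalue of the intertwining operator, a Gindikin–Karpelevich product, is taken from [GPSR, LR]. The highest weights of the principal $\mathfrak{sl}_2$ come from a study of its action on root spaces. The effect of the transform on spherical functions is taken from [BK, §5], where it is obtained for general parabolic subgroups, the transform having been constructed by reduction to the Borel case. Getz and Liu [GL], Getz, Hsu and Leslie [GHL], and Jiang, Luo and Zhang [JLZ] obtain related comparisons within a theory of the whole Schwartz space. They go much further than we do, and rely on the analytic theory of intertwining operators or of prehomogeneous zeta functions.

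Here two short calculations replace these inputs. The first is that a polynomial killed by $\partial_1+\partial_2$ is a polynomial in $y_1-y_2$ (Lemma 1.7). The second is a row reduction which lowers the size of the spherical integral by one (Lemma 2.7). Together they give an identity between two compactly supported functions, equation (3.5), from which the transform of every spherical function can be read off. The only structural fact we use about the group is its Iwasawa decomposition.

Both devices are old. The first comes from the classical invariant-theoretic proof of the Clebsch–Gordan rule. The second is Hua's method for matrix integrals [Hua]. Neretin [Ne] carried it over to $p$-adic matrices, and he discusses the symmetric and alternating cases as well. Writing the transform of spherical functions as a ratio of polynomials in a shift operator is an idea of [BK, §5]. What this note adds is that these elementary means suffice for the whole comparison.

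Section 1 defines the transform of Braverman and Kazhdan and computes its normalizing factor. Section 2 compares it with the doubling operator. Section 3 treats the basic functions.

## 1. The Braverman–Kazhdan transform

Let $F$ be a $p$-adic field with ring of integers $O$, uniformizer $\varpi$ and residue field of order $q$. Put $\zeta(s)=(1-q^{-s})^{-1}$ and fix a character $\psi$ of $F$ of conductor $O$. The Haar measures $dt$ and $d^\times t$ give volume one to $O$ and $O^\times$.

For $n\ge1$ and $\varepsilon=\pm1$, let

$$
w_0=\begin{pmatrix}0&I_n\\ \varepsilon I_n&0\end{pmatrix},\qquad H=H_n=\{g\in GL_{2n}: g\,w_0\,{}^tg=w_0\}.\tag{1.1}
$$

This is the doubled group of $G=O(n)$ if $\varepsilon=1$, and of $G=Sp(n)$ if $\varepsilon=-1$. We treat both cases together. **Terms in double brackets $[\![\ \ ]\!]$ are present only in the symplectic case.**

Let $S_n=\{X\in M_n(F):X+\varepsilon\,{}^tX=0\}$, with the product measure in the independent entries. For $a\in GL_n(F)$ and $X\in S_n$, the matrices

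$$
\iota(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad u(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad \bar u(X)=\begin{pmatrix}I&0\\X&I\end{pmatrix}
$$

form subgroups $M$, $U$ and $\overline U$. Put $P=MU$ and $\overline P=M\overline U$. The modulus character of $P$ is $|\det a|^{2\rho}$, where $\rho=(n-\varepsilon)/2$. With $K=H(O)$ we have $H(F)=P(F)K=\overline P(F)K$. Let $I(s)$ and $\overline I(s)$ be the normalized inductions of $|\det a|^s$ from $P$ and $\overline P$. Let $f^0_s$ and $\bar f^0_s$ be their vectors equal to $1$ on $K$.

Put $X_P=P_{\rm der}(F)\backslash H(F)$, and define $X_{\overline P}$ likewise. Each carries an invariant measure in which the image of $K$ has volume one. The group $M_{ab}(F)=F^\times$ acts unitarily on functions by

$$
(t\cdot\varphi)(x)=|t|^{\pm\rho}\,\varphi(\iota(a)^{-1}x),\qquad \det a=t,\tag{1.2}
$$

with the upper sign on $X_P$ and the lower sign on $X_{\overline P}$. **We write $T$ for the action of $\varpi^{-1}$.** The Mellin transform

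$$
\varphi_s=\int_{F^\times}|t|^s\,(t\cdot\varphi)\,d^\times t\tag{1.3}
$$

takes values in $I(s)$ or $\overline I(s)$, and $(t\cdot\varphi)_s=|t|^{-s}\varphi_s$. In particular $(T\varphi)_s=q^{-s}\varphi_s$.

The Fourier transform is the composite of two operators [BK, §1], [Sh, §§4, 6]. The first is the Radon transform

$$
\mathcal R:C_c^\infty(X_P)\longrightarrow C^\infty(X_{\overline P}),\qquad \mathcal R\varphi(x)=\int_{S_n}\varphi(\bar u(X)x)\,dX.\tag{1.4}
$$

The integrand has compact support. Indeed, the maximal minors of the last $n$ rows are continuous functions on $X_P$, and at $\bar u(X)$ they include the entries of $X$ up to sign. The substitution $X\mapsto{}^taXa$ shows that $\mathcal R$ commutes with (1.2).

The second operator is defined on the dual side. Write $\hat M=GL(W)$, where $\dim W=n$. The coroots belonging to $U$ are $x_i+x_j$ for $i<j$ $[\![$and the $x_i]\!]$, so the dual nilradical is

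$$
\hat{\mathfrak u}=\Lambda^2W\ [\![\,\oplus\,W\,]\!].
$$

Let $\{e,h,f\}$ be a principal $\mathfrak{sl}_2$-triple in $\mathfrak{gl}(W)$, and let $L$ be the kernel of $e$ on $\hat{\mathfrak u}$. Choose a basis of $L$ on whose $i$-th vector a scalar $z\in\hat M$ acts by $z^{\lambda_i}$ and $h/2$ acts by $s_i$. Define

$$
\eta_L=\prod_iE_i,\qquad E_i\varphi=\int_F\psi(t)\,|t|^{s_i}\,(t^{\lambda_i}\cdot\varphi)\,dt,\tag{1.5}
$$

where each integral is summed over the shells $|t|=q^{-k}$. Let $C^0_c$ be the space of $\varphi\in C_c^\infty(X_P)$ for which $\mathcal R\varphi$ has compact support. The Fourier transform is defined by

$$
\mathcal F_{\overline P|P}\,\varphi=\eta_L\mathcal R\varphi\qquad(\varphi\in C_c^0)\tag{1.6}
$$

and extended by continuity in $L^2$. We need the extension only on $K$-invariant functions, where we construct it in Section 3.

**(1.7) Lemma.** *The pairs $(\lambda_i,s_i)$ are $(2,n-2r)$ for $1\le r\le n/2$ $[\![$together with $(1,\frac{n-1}2)]\!]$.*

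**Proof.** Take for $W$ the polynomials in $y$ of degree less than $n$. With $\partial=d/dy$, put

$$
e=\partial,\qquad h=n-1-2y\partial,\qquad f=(n-1)y-y^2\partial .
$$

This triple is principal, since $e$ has a single Jordan block. The kernel of $e$ on $W$ consists of the constants, which give the pair $(1,\frac{n-1}2)$.

The space $\Lambda^2W$ consists of the antisymmetric polynomials in $y_1,y_2$ of degree less than $n$ in each variable, and $e$ acts on it by $\partial_1+\partial_2$. Its kernel therefore consists of the odd polynomials in $y_1-y_2$ of degree less than $n$. A basis is

$$
(y_1-y_2)^{2r-1},\qquad 1\le r\le n/2,
$$

and $h/2$ acts on this vector by $(n-1)-(2r-1)=n-2r$. ∎

**(1.8) Remark.** These are the weights of the root vectors $y^{r-1}\wedge y^r$ attached to $x_r+x_{r+1}$, which are listed in [Sh, Lemma 6.37]. For $r>1$ those root vectors are not themselves killed by $e$, but only the weights enter (1.5).

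We encode the pairs in two polynomials,

$$
A(z)=\prod_i(1-q^{s_i}z^{\lambda_i}),\qquad D(z)=\prod_i(1-q^{-1-s_i}z^{\lambda_i}).\tag{1.9}
$$

Since $s_i\ge0$, the polynomial $D$ has no zero in $|z|\le1$.

The integral of $\psi$ over $|t|=q^{-k}$ is $q^{-k}(1-q^{-1})$ for $k\ge0$, is $-1$ for $k=-1$, and vanishes for $k<-1$. Hence, on $O^\times$-invariant square integrable functions,

$$
E_i=-q^{s_i}T^{\lambda_i}+(1-q^{-1})\sum_{k\ge0}q^{-k(1+s_i)}T^{-k\lambda_i}
=\frac{1-q^{s_i}T^{\lambda_i}}{1-q^{-1-s_i}T^{-\lambda_i}} .
$$

The series converges in operator norm because $T$ is unitary. On such functions we thus have

$$
\eta_L=A(T)\,D(T^{-1})^{-1}.\tag{1.10}
$$

For $\operatorname{Re}s\le0$ the series still converge absolutely when $T$ is replaced by $q^{-s}$. For these $s$ and $\varphi\in C_c^\infty(X_{\overline P})$ we obtain

$$
(\eta_L\varphi)_s=\gamma_L(s)\,\varphi_s,\qquad 
\gamma_L(s):=\prod_i\int_F\psi(t)|t|^{s_i-\lambda_is}\,dt=\frac{A(q^{-s})}{D(q^{s})}.\tag{1.11}
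$$

Here $\varphi$ need not be $O^\times$-invariant, since averaging it over $O^\times$ changes neither side. The function $\gamma_L(s)$ is the **normalizing factor of Braverman and Kazhdan**. In the notation of [Sh, §4], it is $M(\eta_{L,\psi})$ evaluated at the character $|t|^{-s}$ by which $F^\times$ acts on Mellin transforms.

## 2. Comparison with the doubling method

The doubling method uses the operator $M(s):I(s)\to I(-s)$ and the identification $j:I(-s)\to\overline I(s)$, given by

$$
M(s)f(x)=\int_{S_n}f(w_0u(X)x)\,dX,\qquad jf(x)=f(w_0x).\tag{2.1}
$$

We have $w_0u(X)w_0=\varepsilon\,\bar u(\varepsilon X)$, and $-1$ acts trivially on $I(s)$. Therefore

$$
jM(s)f(x)=\int_{S_n}f(\bar u(X)x)\,dX.\tag{2.2}
$$

Following [PSR] and [Sh, (5.16), (5.25), (6.29)], set

$$
\begin{aligned}
a_H(s)&=[\![\,\zeta(s-\tfrac{n-1}2)\,]\!]\prod_{1\le r\le n/2}\zeta(2s-n+2r),\\
d_H(s)&=[\![\,\zeta(s+\tfrac{n+1}2)\,]\!]\prod_{1\le r\le n/2}\zeta(2s+n+1-2r).
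\end{aligned}\tag{2.3}
$$

The **normalizing factor of the doubling method** and the normalized operator are

$$
\eta(s)=d_H(-s)/a_H(s),\qquad M^*(s)=\eta(s)M(s).\tag{2.4}
$$

Inserting the pairs of Lemma 1.7 into (1.9) gives

$$
a_H(s)=A(q^{-s})^{-1},\qquad d_H(s)=D(q^{-s})^{-1}.\tag{2.5}
$$

We next evaluate (2.2) on $f^0_s$. For an $n\times2n$ matrix $B$, let $\|B\|$ be the largest absolute value of an $n\times n$ minor. By the Cauchy–Binet formula, $\|gB\kappa\|=|\det g|\,\|B\|$ for $g\in GL_n(F)$ and $\kappa\in GL_{2n}(O)$. Writing $|x|_P=\|(0,I)x\|$, we thus have $f^0_s(x)=|x|_P^{-s-\rho}$. Put

$$
\nu(X)=|\bar u(X)|_P=\|(X,I)\|.
$$

This is the largest absolute value of a minor of $X$ of any size, the empty minor being $1$. Since (2.2) commutes with $K$, we have

$$
jM(s)f^0_s=m_n(s)\bar f^0_s,\qquad m_n(s)=\int_{S_n}\nu(X)^{-s-\rho}\,dX.\tag{2.6}
$$

**(2.7) Lemma.** *For $\operatorname{Re}s>\frac{n-1}2$, the integral $m_n(s)$ converges absolutely and equals $a_H(s)/d_H(s)$.*

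**Proof.** It is enough to treat real $s$, for which all integrands are positive. Write

$$
X=\begin{pmatrix}Y&v\\-\varepsilon\,{}^tv&y\end{pmatrix},\qquad Y\in S_{n-1},\quad v\in F^{n-1},\quad y\in S_1,
$$

so that $y=0$ in the orthogonal case. Fix $Y$. The Iwasawa decomposition of $\bar u(Y)$ provides $\kappa\in H_{n-1}(O)$ such that $(Y,I)\kappa=(0,g)$, and then $|\det g|=\nu(Y)$.

Display $(X,I)$ with its columns $n$ and $2n$ last. Multiply the other columns on the right by $\kappa$, and the first $n-1$ rows on the left by $g^{-1}$. Then use those rows to clear the second block of the last row:

$$
\left(\begin{array}{cc|cc}Y&I&v&0\\-\varepsilon\,{}^tv&0&y&1\end{array}\right)
\to
\left(\begin{array}{cc|cc}0&I&v'&0\\ \alpha&\beta&y&1\end{array}\right)
\to
\left(\begin{array}{cc|cc}0&I&v'&0\\ \alpha&0&y'&1\end{array}\right).
$$

Here $(\alpha,\beta)=(-\varepsilon\,{}^tv,0)\kappa$, $v'=g^{-1}v$ and $y'=y-\beta v'$. The result is $(X',I)$ with $X'=\left(\begin{smallmatrix}0&v'\\ \alpha&y'\end{smallmatrix}\right)$.

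The operations keep the row space isotropic, which means that $X'\in S_n$. Up to sign, the nonzero minors of $X'$ are therefore among $1$, $v'_i$, $y'$ and $v'_iv'_j$, and each of these occurs as a minor. Only the multiplication by $g^{-1}$ has changed $\|\cdot\|$. With $|v'|=\max_i|v'_i|$, it follows that

$$
\nu(X)=\nu(Y)\max(1,|v'|^2,|y'|),\qquad dv\,dy=\nu(Y)\,dv'\,dy'.\tag{2.8}
$$

For $c\in q^{\mathbb Z}$ and $\tau>d$, a geometric series gives

$$
\int_{F^d}\max(c,|w|)^{-\tau}dw=c^{d-\tau}\Big(1+(1-q^{-d})\sum_{k\ge1}q^{k(d-\tau)}\Big)=c^{d-\tau}\,\frac{\zeta(\tau-d)}{\zeta(\tau)}.\tag{2.9}
$$

In the symplectic case, apply this first to $y'$, with $c=\max(1,|v'|)^2$. In both cases the remaining integrand in $v'$ is $\max(1,|v'|)^{-(2s+n-1)}$, and (2.9) applies to it. We are left with the integral of $\nu(Y)^{1-s-\rho}$, which is $m_{n-1}(s-\frac12)$. Thus

$$
m_n(s)=\Big[\!\Big[\frac{\zeta(s+\frac{n-1}2)}{\zeta(s+\frac{n+1}2)}\Big]\!\Big]\,\frac{\zeta(2s)}{\zeta(2s+n-1)}\;m_{n-1}(s-\tfrac12),\qquad m_0=1.
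$$

This step requires only $s>0$, so it can be repeated $n$ times when $s>\frac{n-1}2$. The bracketed factors then telescope to $\zeta(s-\frac{n-1}2)/\zeta(s+\frac{n+1}2)$. With $Z_k=\zeta(2s-n+k)$, the other factors give

$$
\prod_{k=1}^n\frac{Z_k}{Z_{2k-1}}=\prod_{1\le r\le n/2}\frac{Z_{2r}}{Z_{2n+1-2r}},
$$

since the $Z_k$ with $k$ odd and $k\le n$ cancel. By (2.3), the total is $a_H(s)/d_H(s)$. ∎

**(2.10) Theorem.** *The two normalizing factors are equal: $\gamma_L(s)=\eta(s)$. Moreover, $\mathcal F_{\overline P|P}$ projects onto the doubling transform. That is, for every $\varphi\in C^0_c$,*

$$
(\mathcal F_{\overline P|P}\,\varphi)_s=jM^*(s)\varphi_s ,
$$

*both sides being continued as rational functions of $q^{-s}$.*

**Proof.** By (1.11) and (2.5),

$$
\gamma_L(s)=A(q^{-s})/D(q^s)=d_H(-s)/a_H(s)=\eta(s).
$$

Every vector of $I(s)$ is bounded by a multiple of $f^0_{\operatorname{Re}s}$, so (2.2) converges absolutely in the range of Lemma 2.7. In that range Fubini's theorem gives $(\mathcal R\varphi)_s=jM(s)\varphi_s$. At each point the left side is a Laurent polynomial in $q^{-s}$, because $\mathcal R\varphi$ has compact support. It therefore provides the continuation of the right side. Now apply (1.11) to $\mathcal R\varphi$. ∎

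**(2.11) Remark.** As in [Sh, Corollary 6.38], the comparison concerns unramified data. Lemma 1.7, however, involves neither $\psi$ nor the inducing character. For arbitrary $\chi$ and $\psi$, with $dt$ self-dual, Tate's factor is $\gamma(s,\chi,\psi)=\int_F\psi(t)\chi(t)^{-1}|t|^{-s}dt$, summed over shells and continued in $s$. So the Braverman–Kazhdan factor for the inducing character $\chi(\det)|\det|^s$ is

$$
[\![\,\gamma(s-\tfrac{n-1}2,\chi,\psi)\,]\!]\prod_{1\le r\le n/2}\gamma(2s-n+2r,\chi^2,\psi).
$$

In the symplectic case this is the normalization used in [Ik] and [GL, §3].

## 3. Basic functions

The basic functions of the doubling method for $P$ and $\overline P$ are [Sh, (6.6), (6.11), (6.12)]

$$
\mathbb L^{\rm std}(s)=d_H(s-\tfrac12)\,f^0_{s-\frac12},\qquad \overline{\mathbb L}^{\rm std}(s)=d_H(\tfrac12-s)\,\bar f^0_{s-\frac12}.\tag{3.1}
$$

By (2.6) and Lemma 2.7,

$$
jM^*(s)\big(d_H(s)f^0_s\big)=\eta(s)a_H(s)\bar f^0_s=d_H(-s)\bar f^0_s .
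$$

Replacing $s$ by $s-\frac12$, we obtain the following.

**(3.2) Proposition.** *The doubling transform preserves the basic function:*

$$
jM^*(s-\tfrac12)\,\mathbb L^{\rm std}(s)=\overline{\mathbb L}^{\rm std}(s).
$$

We turn to $X_P$ and $X_{\overline P}$. Let $\delta$ and $\bar\delta$ be the characteristic functions of the images of $K$. Their Mellin transforms are $f^0_s$ and $\bar f^0_s$. By the Iwasawa decomposition, the $K$-orbits on $X_P$ are the level sets of $|x|_P$, and (1.2) gives

$$
T^k\delta=q^{k\rho}\,\mathbf 1_{\{|x|_P=q^{-k}\}}\qquad(k\in\mathbb Z).\tag{3.3}
$$

So the $T^k\delta$ form an orthonormal basis of $L^2(X_P)^K$, with one basis vector supported on each orbit. The same holds for the $T^k\bar\delta$ on $X_{\overline P}$. We identify both Hilbert spaces with $L^2$ of the circle $|z|=1$, sending the $k$-th basis vector to $z^k$.

The basic functions of [BK, §5] and [Sh, §6] are, in our notation,

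$$
\xi^0_P=D(T)^{-1}\delta,\qquad \xi^0_{\overline P}=D(T^{-1})^{-1}\bar\delta.\tag{3.4}
$$

The function $\mathcal R\delta$ is $K$-invariant, so it is a locally finite sum $\sum_kc_kT^k\bar\delta$. Applying $T^{-k}$, evaluating at the identity and using (3.3), we find

$$
c_k=\mathcal R(T^{-k}\delta)(1)=q^{-k\rho}\operatorname{vol}\{X\in S_n:\nu(X)=q^k\}.
$$

Hence $c_k=0$ for $k<0$, and $\sum c_kq^{-ks}=m_n(s)$. By Lemma 2.7 and (2.5), the power series $\sum c_kz^k$ is $D(z)/A(z)$. Clearing the denominator gives

$$
\mathcal R\big(A(T)\delta\big)=D(T)\bar\delta.\tag{3.5}
$$

**(3.6) Theorem.** *The transform $\mathcal F_{\overline P|P}:L^2(X_P)^K\to L^2(X_{\overline P})^K$ is the unitary operator of multiplication by $D(z)/D(z^{-1})$. In particular,*

$$
\mathcal F_{\overline P|P}(\xi^0_P)=\xi^0_{\overline P}.
$$

*The function $\xi^0_P$ has Mellin transform $d_H(s)f^0_s$ for $\operatorname{Re}s\ge0$, and it lies in the Schwartz space*

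$$
\mathcal S(X_P)=C_c^\infty(X_P)+\mathcal F_{P|\overline P}\,C_c^\infty(X_{\overline P}).
$$

**Proof.** Let $p$ be a Laurent polynomial. By (3.5), the function $p(T)A(T)\delta$ belongs to $C^0_c$. By (1.10),

$$
\mathcal F_{\overline P|P}\big(p(T)A(T)\delta\big)=\eta_L\big(p(T)D(T)\bar\delta\big)=\frac{D(T)}{D(T^{-1})}\,p(T)A(T)\bar\delta .
$$

The functions $pA$ are dense in $L^2$ of the circle, because $A$ has only finitely many zeros. The multiplier $D(z)/D(z^{-1})$ has absolute value one there, because $D$ has real coefficients. So the continuous extension exists, is unique, and is given by this multiplier. It sends $1/D(z)$ to $1/D(z^{-1})$, that is, $\xi^0_P$ to $\xi^0_{\overline P}$.

The Taylor series of $1/D$ converges absolutely on $|z|\le1$. For $\operatorname{Re}s\ge0$ we may therefore take the Mellin transform of (3.4) term by term, and we get

$$
(\xi^0_P)_s=D(q^{-s})^{-1}f^0_s=d_H(s)f^0_s .
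$$

Finally, left translation by $w_0$ interchanges $P$ with $\overline P$ and $T$ with $T^{-1}$, so $\mathcal F_{P|\overline P}$ has multiplier $D(z^{-1})/D(z)$. The zeros of $D(z)$ lie outside the unit circle and those of $D(z^{-1})$ lie inside. Hence there are Laurent polynomials with $p_1(z)D(z)+p_2(z)D(z^{-1})=1$. Dividing by $D(z)$ gives

$$
\xi^0_P=p_1(T)\delta+\mathcal F_{P|\overline P}\big(p_2(T)\bar\delta\big)\in\mathcal S(X_P).\qquad∎
$$

**(3.7) Remark.** The name "basic function" is justified, as in [Sh], by the unramified calculation of the doubling method [LR, Proposition 3]. Suppose the data are unramified. Let $i:G\times G\to H$ be the doubling embedding, and let $\omega_\pi$ be the normalized spherical matrix coefficient of an irreducible unramified representation $\pi$. That calculation states that, for $\operatorname{Re}s$ large,

$$
\int_{G(F)}f^0_s(i(g,1))\,\omega_\pi(g)\,dg=\frac{L(s+\frac12,\pi)}{d_H(s)}.
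$$

By Theorem 3.6 we have $(\xi^0_P)_{s-\frac12}=\mathbb L^{\rm std}(s)$, so both basic functions have zeta integral $L(s,\pi)$. None of the proofs above uses this calculation.
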